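\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}

\title{Persistence Exponents for Gaussian Stationary Processes\\ by Subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a centered Gaussian stationary process whose spectral measure has a positive, possibly infinite, density at the origin. Feldheim, Feldheim and Mukherjee proved that $f$ has a persistence exponent at every level, and determined when it is positive if the spectral measure is not purely singular. We give a short, self-contained proof. Once the Cameron--Martin cost of the conditional mean is split off, the remaining cost of persistence is convex and subadditive, whatever the signs of the correlations. The proof involves no approximation of the spectral measure, needs only sample continuity in place of a moment condition, and gives a variational formula for the exponent.
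\end{abstract}

\section{Introduction}

Let $f$ be a real, centered \emph{Gaussian stationary process} (GSP) on $\R$ with continuous paths. Its \emph{spectral measure} is the finite symmetric measure $\rho$ for which $\E[f(0)f(t)]=\int e^{-i\lm t}\,d\rho(\lm)$. For a level $\ell\in\R$ put
\[
\theta^\ell(T)=-\frac1T\log\P\Big(\inf_{[0,T]}f>\ell\Big).
\]
The limit $\theta^\ell$ of $\theta^\ell(T)$ as $T\to\infty$, if there is one, is the \emph{persistence exponent}.

The question of its existence goes back to Slepian~\cite{Sle}. For non-negative correlations, Slepian's inequality makes $T\theta^\ell(T)$ subadditive, which settles the question (see~\cite{DM}). Correlations of arbitrary sign were treated by Feldheim, Feldheim and Mukherjee~\cite{FFM}, through a long chain of approximations of $\rho$. In this paper we show that their theorem is also a consequence of subadditivity, applied to a different quantity.

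\subsection{Main results}

Write $\rho_{\ac}$ for the absolutely continuous part of $\rho$. We assume throughout that
\begin{equation}\label{eq:hyp}
\rho'(0):=\lim_{\ep\to0}\frac{\rho([-\ep,\ep])}{2\ep}\quad\text{exists in }(0,\infty],
\end{equation}
and set $\si^2=2\pi\rho'(0)$, with the convention $1/\infty=0$.

\begin{thm}\label{thm:main}
Let $f$ be a continuous centered GSP satisfying \eqref{eq:hyp}, and let $\ell\in\R$. Then $\theta^\ell$ exists in $[0,\infty)$. It is zero if $\rho'(0)=\infty$, and it is positive if $\rho'(0)<\infty$ and $\rho_{\ac}\ne0$.
\end{thm}

\begin{rmk}
This contains \cite[Theorem 1]{FFM}. There it is assumed that $\int_1^\infty\log^{1+\beta}\lm\,d\rho(\lm)<\infty$ for some $\beta>0$, a classical sufficient condition for sample continuity \cite[Chapter 1]{AT}. The theorem also holds for processes on $\Z$; see Section~\ref{sec:Z}.
\end{rmk}

We prove existence by identifying the limit. Let $\cH$ be the closed real linear span of $\{f(t)\}_{t\in\R}$ in $L^2(\P)$. For a bounded interval $I$, closed on the left and open on the right, and a right-continuous function $h:I\to\R$, define the \emph{centered cost}
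\begin{equation}\label{eq:J}
J_I(h)=-\log\,\inf_{\xi\in\cH}\E\big[e^{\xi};\ f+h\ge0\text{ on }I\big]\ \in[0,\infty].
\end{equation}
Here $\E[X;A]=\E[X\mathbf 1_A]$, and the choice $\xi=0$ shows that $J_I(h)\ge0$. We abbreviate $J_T=J_{[0,T)}$ and identify a real number with the corresponding constant function.

\begin{thm}\label{thm:formula}
Under the hypotheses of Theorem~\ref{thm:main}, the limit $j(a)=\lim_{T\to\infty}J_T(a)/T$ exists in $[0,\infty]$ for every $a\in\R$, and
\begin{equation}\label{eq:formula}
\lim_{T\to\infty}\theta^\ell(T)=\inf_{m>0}\Big\{\frac{m^2}{2\si^2}+j(m-\ell)\Big\}.
\end{equation}
\end{thm}

The first term is the price, per unit time, of raising the mean of the process to height $m$. The second is the price of keeping the process above $\ell$ without moving the mean any further.

\subsection{Background}

\subsubsection{Persistence}

The only earlier proof of Theorem~\ref{thm:main} known to us is that of~\cite{FFM}. It first treats smooth, compactly supported spectral densities, by extending a decoupling method of Dembo and Mukherjee. It then reaches general $\rho$ by removing the singular part, smoothing away from the origin, and smoothing near the origin. These steps rest on three quantitative comparison lemmata and on a theorem about ball probabilities for singular spectral measures. Positivity is imported from~\cite{FFN}.

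We use none of these results, but we do borrow ideas. Lifting a process by a low-frequency shift is the usual way to bound persistence probabilities from below \cite{BDZ,FF,FFN}; see~\cite{FFMu} for its sharp form when the spectrum blows up at the origin. Averaging over translates with the help of log-concavity is the idea of the smoothing lemma of~\cite{FFM}. Our proof of positivity follows \cite{FF,FFN} in splitting off an absolutely continuous component and controlling a time average.

\subsubsection{Correlation inequalities}

The subadditivity of $J$ is a non-symmetric form of Royen's Gaussian correlation inequality~\cite{Roy}. Following E.~Milman~\cite{Mil}, Nakamura and Tsuji~\cite{NT} extended Royen's inequality to convex sets with Gaussian barycenter at the origin. A short stochastic proof of this extension is given in~\cite{COM}. The infimum over exponential tilts in \eqref{eq:J} is the functional studied by Al-Ghattas and Gamarnik, whose theorem for convex sets \cite[Theorem 1.1]{AG} is stronger than what we need.

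Thus we do not claim the correlation inequality as new; our contribution is its use for persistence. So that no work is hidden in a citation, we prove it in full in Section~\ref{sec:corr}, by a one-page maximum principle argument. The evolution equation used there is a finite-dimensional case of Wetterich's equation for the effective action~\cite{Wet}. Closely related variation formulas appear in~\cite{AG}.

\subsection{Three lemmata on the centered cost}

By definition, $J_I(h)$ is non-decreasing in $I$ and non-increasing in $h$. By stationarity, it is unchanged when $I$ and $h$ are translated together. We need three further properties, none of which uses \eqref{eq:hyp}.

The first is an exact relation between $J$ and persistence. For $\eta\in\cH$ let $h_\eta(t)=\E[\eta f(t)]$, a continuous function of $t$.

\begin{lem}[splitting off the mean]\label{lem:split}
For all $T>0$ and $\ell\in\R$,
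\[
-\log\P\big(f\ge\ell\text{ on }[0,T)\big)=\min_{\eta\in\cH}\Big\{\tfrac12\E\eta^2+J_T(h_\eta-\ell)\Big\}.
\]
\end{lem}

The second takes the place of Slepian's inequality.

\begin{lem}[convexity and subadditivity]\label{lem:sub}
The map $h\mapsto J_I(h)$ is convex, and for $a<b<c$,
\[
J_{[a,c)}(h)\le J_{[a,b)}(h)+J_{[b,c)}(h).
\]
\end{lem}

The third reduces general functions $h$ to constants.

\begin{lem}[flattening]\label{lem:flat}
The limit $j(a)$ exists in $[0,\infty]$ for every $a\in\R$. Moreover:
\begin{enumerate}[{\rm (I)}]
\item $j(a)\to0$ as $a\to\infty$.
\item If $h$ is continuous on $[0,T]$ and $a>\frac1T\int_0^Th$, then $J_T(h)\ge Tj(a)$.
\end{enumerate}
\end{lem}

\subsection{Outline of the paper}

Section~\ref{sec:prelim} lists the classical tools and records what we need from \eqref{eq:hyp}. The three lemmata are proved in Section~\ref{sec:lemmata}, and the two theorems in Section~\ref{sec:main}.

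\section{Preliminaries}\label{sec:prelim}

We write $x^-=\max(-x,0)$ and $\widehat g(\lm)=\int e^{-i\lm t}g(t)\,dt$.

\subsection{Classical tools}

The first result is from~\cite{Pre}; for the other two see~\cite{Bog}.

\begin{prop}[Pr\'ekopa]\label{prop:pre}
If $Z$ is a standard Gaussian vector in $\R^n$ and $F:\R^k\times\R^n\to\R$ is convex, then $x\mapsto-\log\E e^{-F(x,Z)}$ is convex.
\end{prop}

\begin{prop}[Cameron--Martin]\label{prop:CM}
Let $\xi,\eta\in\cH$. The law of $(\xi,f)$ under $e^{\eta-\frac12\E\eta^2}d\P$ equals the law of $(\xi+\E[\xi\eta],\,f+h_\eta)$ under $\P$.
\end{prop}

\begin{prop}[Gaussian concentration]\label{prop:conc}
Let $X$ be a centered Gaussian vector in a separable Hilbert space, with $\var\langle X,g\rangle\le s^2\|g\|^2$ for all $g$. If $\Psi$ is $L$-Lipschitz and $r>0$, then
\[
\P\big(\Psi(X)\le\E\Psi(X)-r\big)\le e^{-r^2/(2s^2L^2)}.
\]
\end{prop}

\subsection{The spectral measure near the origin}

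Let $\si_T^2=\frac1T\var\int_0^Tf$. Hypothesis \eqref{eq:hyp} enters only through the following computation.

\begin{lem}\label{lem:spec}\leavevmode
\begin{enumerate}[{\rm (a)}]
\item If $\si<\infty$, then $\si_T\to\si$ as $T\to\infty$.
\item Let $c>\si^{-2}$. For all large $T$ there is $\eta\in\cH$ with $\E\eta^2\le cT$ and $h_\eta>1$ on $[0,T]$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Part (a).} Let $\rho_T(E)=T\rho(E/T)$. These measures are symmetric, and for every $x>0$ we have $\rho_T([-x,x])\to2\rho'(0)x$ and $\rho_T([-x,x])\le Kx$, where $K$ depends only on $\rho$. Hence $\rho_T\to\rho'(0)\,du$ vaguely, and summing over dyadic ranges gives $\int_{|u|>R}u^{-2}d\rho_T\le4K/R$. It follows that
\begin{equation}\label{eq:scale}
T\int G(T\lm)\,d\rho(\lm)=\int G\,d\rho_T\longrightarrow\frac{\si^2}{2\pi}\int G(u)\,du
\end{equation}
for every continuous $G$ which is $O(u^{-2})$ at infinity. For $G=|\widehat{\mathbf 1_{[0,1]}}|^2$ the left side is $\si_T^2$, and $\int G=2\pi$.

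\textbf{Part (b).} By stationarity we may replace $[0,T]$ by $[-\frac T2,\frac T2]$. By the spectral representation of $f$, each real even $\varphi\in L^2(\rho)$ corresponds to an $\eta\in\cH$ with
\[
\E\eta^2=\int\varphi^2\,d\rho,\qquad h_\eta(t)=\int\cos(\lm t)\varphi(\lm)\,d\rho(\lm).
\]
If $\si=\infty$, take $\varphi=2\cdot\mathbf 1_E/\rho(E)$ with $E=[-\frac1T,\frac1T]$. Then $h_\eta\ge2\cos\frac12>1$ on $[-\frac T2,\frac T2]$, and $\E\eta^2=4/\rho(E)=o(T)$.

If $\si<\infty$, choose a real even $\psi\in C_c^\infty(\R)$ with $\psi>1$ on $[-\frac12,\frac12]$ and $\int\psi^2<c\si^2$. Take $\varphi(\lm)=\si^{-2}T\widehat\psi(T\lm)$. By \eqref{eq:scale}, Plancherel's identity and Fourier inversion,
\[
\tfrac1T\E\eta^2\to\si^{-2}\int\psi^2<c,\qquad
h_\eta(sT)=\si^{-2}\int\cos(us)\widehat\psi(u)\,d\rho_T(u)\to\psi(s).
\]
The second convergence is uniform on $|s|\le\frac12$, because the derivatives in $s$ are bounded by $\si^{-2}\int|u\widehat\psi(u)|\,d\rho_T=O(1)$.
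\end{proof}

\section{Proofs of the three lemmata}\label{sec:lemmata}

\subsection{Proof of Lemma~\ref{lem:split}: splitting off the mean}

Let $A=\{f\ge\ell\text{ on }[0,T)\}$. For $\xi,\eta\in\cH$ and $\zeta=\xi+\eta$, Proposition~\ref{prop:CM} gives
\[
\E\big[e^\xi;\ f+h_\eta\ge\ell\text{ on }[0,T)\big]
=\E\big[e^{\xi-\E[\xi\eta]}\,e^{\eta-\frac12\E\eta^2};A\big]
=e^{\frac12\E\eta^2}\,\E\big[e^{\zeta-\E[\zeta\eta]};A\big].
\]
Taking the infimum over $\xi$, we obtain
\[
\tfrac12\E\eta^2+J_T(h_\eta-\ell)=-\log\inf_{\zeta\in\cH}\E\big[e^{\zeta-\E[\zeta\eta]};A\big].
\]
The choice $\zeta=0$ shows that the last infimum is at most $\P(A)$, for every $\eta$. This finishes the proof if $\P(A)=0$. Otherwise, let $\eta$ be the orthogonal projection of $\mathbf 1_A/\P(A)$ onto $\cH$. Then $\E[\zeta\eta]=\E[\zeta\mid A]$ for all $\zeta\in\cH$, so by Jensen's inequality under $\P(\cdot\mid A)$ the infimum equals $\P(A)$. \qed

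\subsection{Proof of Lemma~\ref{lem:sub}: convexity and subadditivity}

\subsubsection{A correlation inequality}\label{sec:corr}

Let $Z$ be a standard Gaussian vector in $\R^n$. For a convex Lipschitz function $V:\R^n\to\R$ define
\[
u_V(t,x)=-\log\inf_{a\in\R^n}\E\,e^{a\cdot Z-V(x+\sqrt tZ)},\qquad t>0,\ x\in\R^n.
\]

\begin{prop}\label{prop:corr}
If $V$ and $W$ are convex and Lipschitz, then $u_{V+W}(1,0)\le u_V(1,0)+u_W(1,0)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:pre}, $u_V(t,\cdot)$ is a supremum of convex functions, hence convex. Also,
\begin{equation}\label{eq:initial}
V(x)\le u_V(t,x)\le\E V(x+\sqrt tZ)\le V(x)+\mathrm{Lip}(V)\sqrt{nt}.
\end{equation}
For the first inequality take $a=\sqrt t\,v$, where $v$ is a subgradient of $V$ at $x$. The second is Jensen's inequality.

\medskip
\textbf{Step 1: an evolution equation.} We show that $u=u_V$ is smooth and satisfies
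\begin{equation}\label{eq:flow}
\partial_tu=\frac1{2t}\,\Phi(t\nabla^2u),\qquad\text{where }\ \Phi(A)=n-\tr(\Id+A)^{-1}=\tr\big[A(\Id+A)^{-1}\big].
\end{equation}
The substitutions $y=x+\sqrt tZ$ and $p=a/\sqrt t+x/t$ give
\begin{equation}\label{eq:legendre}
u(t,x)+\frac{|x|^2}{2t}=\sup_{p\in\R^n}\{p\cdot x-\Lambda(t,p)\},\qquad
\Lambda(t,p)=\log\int e^{p\cdot y-V(y)-\frac{|y|^2}{2t}}\frac{dy}{(2\pi t)^{n/2}}.
\end{equation}
The function $\Lambda$ is smooth. Its gradient and Hessian in $p$ are the mean and the covariance matrix $C$ of the probability density proportional to the integrand. Since the integrand is positive and continuous, $C$ is positive definite, and $p\cdot x-\Lambda(t,p)\to-\infty$ as $|p|\to\infty$. So the supremum is attained at a unique $p=p(t,x)$, the one for which the mean is $x$. By the implicit function theorem, $p(t,x)$ is smooth and $D_xp=C^{-1}$.

Now differentiate \eqref{eq:legendre}. As $p$ is a critical point, the right side has $x$-gradient $p$ and $t$-derivative $-\partial_t\Lambda$. Therefore
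\[
\nabla^2u+\frac{\Id}t=C^{-1},\qquad
\partial_tu-\frac{|x|^2}{2t^2}=\frac n{2t}-\frac{|x|^2+\tr C}{2t^2}.
\]
Substituting $C=t(\Id+t\nabla^2u)^{-1}$ in the second identity gives \eqref{eq:flow}.

\medskip
\textbf{Step 2: a trace inequality.} Inversion reverses the order of positive definite matrices. Hence, on positive semidefinite matrices, $\Phi$ is non-decreasing, satisfies $\Phi(A)\le\tr A$, and is subadditive (a case of Rotfel'd's inequality):
\[
\Phi(A+B)=\tr\big[A(\Id+A+B)^{-1}\big]+\tr\big[B(\Id+A+B)^{-1}\big]\le\Phi(A)+\Phi(B).
\]

\medskip
\textbf{Step 3: the maximum principle.} Fix $\ep>0$ and consider, on $(0,1]\times\R^n$,
\[
w=u_{V+W}-u_V-u_W-\ep\big(|x|^2+2nt\big).
\]
By \eqref{eq:initial}, $w\le\mathrm{Lip}(V+W)\sqrt{nt}-\ep|x|^2$, so the set $\{w\ge c\}$ is compact for each $c>0$. Suppose that $w$ is positive somewhere. Then it attains its maximum, and at that point
\[
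\partial_tw\ge0,\qquad \nabla^2u_{V+W}\preceq\nabla^2u_V+\nabla^2u_W+2\ep\,\Id.
\]
All three Hessians are positive semidefinite, so \eqref{eq:flow} and Step 2 give, at the same point,
\[
\partial_tu_{V+W}\le\frac{\Phi(t\nabla^2u_V)+\Phi(t\nabla^2u_W)+\Phi(2t\ep\,\Id)}{2t}\le\partial_tu_V+\partial_tu_W+n\ep.
\]
Thus $\partial_tw\le-n\ep<0$, a contradiction. Hence $w(1,0)\le0$, and we let $\ep\to0$.
\end{proof}

\subsubsection{Passage to the process}

Enumerate the rationals as $t_1,t_2,\dots$. Given $k$, let $Z=(Z_1,\dots,Z_n)$ be an orthonormal basis of the span of $f(t_1),\dots,f(t_k)$, write $f(t_i)=b_i\cdot Z$, and put
\[
V^k_{I,h}(z)=k\sum_{i\le k,\ t_i\in I}\big(b_i\cdot z+h(t_i)\big)^-,\qquad
J_I^k(h)=-\log\inf_{\xi\in\cH}\E\,e^{\xi-V^k_{I,h}(Z)}.
\]
Every $\xi\in\cH$ has the form $a\cdot Z+\xi'$ with $\xi'$ centered and independent of $Z$. Since $\E e^{\xi'}\ge1$, the infimum may be restricted to $\xi'=0$. Thus $J^k_I(h)=u_V(1,0)$ for the convex Lipschitz function $V=V^k_{I,h}$.

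As $V^k_{I,h}$ is additive in $I$, Proposition~\ref{prop:corr} shows that $J_I^k(h)$ is subadditive in $I$. As $V^k_{I,h}(z)$ is jointly convex in $z$ and the values $h(t_i)$, Proposition~\ref{prop:pre} shows that $J^k_I(h)$ is convex in $h$.

Finally, $f+h$ is right-continuous, so $\exp(-V^k_{I,h}(Z))$ decreases to the indicator of $\{f+h\ge0\text{ on }I\}$ as $k\to\infty$. Using dominated convergence and interchanging the infima over $k$ and $\xi$, we get $J_I^k(h)\uparrow J_I(h)$. Both properties pass to the limit. \qed

\subsection{Proof of Lemma~\ref{lem:flat}: flattening}

Monotonicity, stationarity and Lemma~\ref{lem:sub} give $J_S(a)\le\lceil S/T\rceil J_T(a)$ for all $S,T>0$. Hence $j(a)$ exists and equals $\inf_{T>0}J_T(a)/T$.

\textbf{Part (I).} The event $B=\{\sup_{[0,1]}|f|\le a\}$ is invariant under $f\mapsto-f$. So for all $\xi\in\cH$ we have $\E[e^\xi;B]=\E[\cosh\xi;B]\ge\P(B)$. Therefore $j(a)\le J_1(a)\le-\log\P(B)$, which tends to $0$ as $a\to\infty$ because $f$ is continuous.

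\textbf{Part (II).} Let $g$ be the $T$-periodic extension of $h|_{[0,T)}$, and let $g_k(t)=g(t+kT/N)$ for $0\le k<N$. For each $t$, the average $\frac1N\sum_kg_k(t)$ is a Riemann sum for $\frac1T\int_0^Th$ with mesh $T/N$. So we may fix $N$ such that this average is at most $a$ for all $t$. For every integer $n\ge1$, monotonicity and convexity give
\[
J_{nT}(a)\le\frac1N\sum_{k=0}^{N-1}J_{nT}(g_k)\le J_{(n+1)T}(g)\le(n+1)J_T(h).
\]
The second step uses stationarity and $[0,nT)+kT/N\subset[0,(n+1)T)$. The third uses subadditivity and periodicity. Divide by $n$ and let $n\to\infty$. \qed

\section{Existence and positivity of the persistence exponent}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:formula}: the variational formula}

Denote the right side of \eqref{eq:formula} by $\Theta$.

\textbf{Step 1: upper bound.} Fix $m>0$ and $c>\si^{-2}$. For large $T$ take $\eta$ from Lemma~\ref{lem:spec}(b). By continuity, $mh_\eta\ge m+\delta$ on $[0,T]$ for some $\delta>0$. Lemma~\ref{lem:split}, applied at level $\ell+\delta$ with the variable $m\eta$, yields
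\[
T\theta^\ell(T)\le-\log\P\big(f\ge\ell+\delta\text{ on }[0,T)\big)\le\tfrac12m^2cT+J_T(m-\ell).
\]
Divide by $T$, let $T\to\infty$, and take the infimum over $c$ and $m$. This gives $\limsup_T\theta^\ell(T)\le\Theta$.

\textbf{Step 2: lower bound.} If $\si=\infty$, then $\Theta=0$ by Lemma~\ref{lem:flat}(I), and there is nothing more to prove. Let $\si<\infty$, and let $T$ be large enough that $\si_T>0$. Take a minimizer $\eta$ in Lemma~\ref{lem:split} and put $\bar h=\frac1T\int_0^Th_\eta$. Since $T\bar h=\E[\eta\int_0^Tf]$, the Cauchy--Schwarz inequality gives $\E\eta^2\ge T\bar h^2/\si_T^2$. Together with Lemma~\ref{lem:flat}(II), this shows that for every $m>|\bar h|$,
\[
\theta^\ell(T)\ge\frac{\E\eta^2}{2T}+\frac{J_T(h_\eta-\ell)}T\ge\frac{\bar h^2}{2\si_T^2}+j(m-\ell).
\]
As $m$ may be arbitrarily close to $|\bar h|$, and $j\ge0$, we conclude that
\[
\theta^\ell(T)\ge\inf_{m>0}\Big\{\frac{m^2}{2\si_T^2}+j(m-\ell)\Big\}\ge\min\Big(1,\frac{\si^2}{\si_T^2}\Big)\Theta.
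\]
By Lemma~\ref{lem:spec}(a), $\liminf_T\theta^\ell(T)\ge\Theta$. \qed

\subsection{Proof of Theorem~\ref{thm:main}: finiteness and positivity}\label{sec:pos}

By Theorem~\ref{thm:formula} and Lemma~\ref{lem:flat}(I), the exponent exists, is finite, and vanishes when $\rho'(0)=\infty$. It remains to prove positivity when $\rho'(0)<\infty$ and $\rho_{\ac}\ne0$.

Let $\mu\neq0$ be the measure with density $\min(1,d\rho_{\ac}/d\lm)$. As a random element of $L^2[0,T]$, the process $f$ has the law of $X+Y$, where $X$ and $Y$ are independent measurable GSPs with spectral measures $\mu$ and $\rho-\mu$. For $g\in L^2[0,T]$,
\[
\var\langle X,g\rangle=\int|\widehat g|^2\,d\mu\le2\pi\|g\|^2.
\]
Persistence forces the quantity
\[
\Psi=\int_0^T\big(X(t)+Y(t)-\ell\big)^-\,dt
\]
to vanish. For fixed $Y$, it is a $\sqrt T$-Lipschitz function of $X\in L^2[0,T]$.

The function $\chi(y)=\E(X(0)+y-\ell)^-$ is convex and non-increasing, and it is positive because $\mu\ne0$. Put $\bar Y=\frac1T\int_0^TY$. On the event $\{\bar Y\le1\}$, Jensen's inequality gives
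\[
\E[\Psi\mid Y]=\int_0^T\chi(Y(t))\,dt\ge T\chi(\bar Y)\ge T\chi(1),
\]
so that $\P(\Psi=0\mid Y)\le e^{-\chi(1)^2T/(4\pi)}$ by Proposition~\ref{prop:conc}. Moreover, $\bar Y$ is a centered Gaussian variable with variance at most $\si_T^2/T$. Hence
\[
\P\Big(\inf_{[0,T]}f>\ell\Big)\le\P(\bar Y>1)+e^{-\chi(1)^2T/(4\pi)}\le e^{-T/(2\si_T^2)}+e^{-\chi(1)^2T/(4\pi)}.
\]
Since $\si_T\to\si<\infty$, it follows that $\theta^\ell>0$. \qed

\subsection{Discrete time}\label{sec:Z}

For a process on $\Z$, take $T$ to be an integer, intersect all time intervals with $\Z$, and read $\int_0^T$ as a sum over $\{0,\dots,T-1\}$. We may define $\theta^\ell(T)$ using this set, since shifting $T$ by one does not affect the limit. In the proof of Lemma~\ref{lem:sub}, enumerate $\Z$ instead of the rationals. In Lemma~\ref{lem:flat}(II), take $N=T$, which makes the Riemann sums exact. In Lemma~\ref{lem:spec}(a), we now have
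\[
\si_T^2=\frac1T\int_{[-\pi,\pi]}\frac{\sin^2(T\lm/2)}{\sin^2(\lm/2)}\,d\rho(\lm).
\]
This is the continuous-time expression for the measure $\frac{(\lm/2)^2}{\sin^2(\lm/2)}\,d\rho(\lm)$, which has the same density at the origin as $\rho$. Everything else is unchanged.

\end{document}
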